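\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{{\bf 1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{A short proof of Greenblatt's smoothing theorems for Radon transforms over hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Greenblatt's $L^p$ to $L^q_s$ estimates for Radon and fractional singular Radon transforms over real analytic hypersurfaces, in their full range, and of the accompanying sharpness theorem. The earlier $L^p$ to $L^p_s$ theorem on which the original proof rests is not assumed; it is proved along the way. We write the operator as an average of rescaled pieces, all of which obey one Van der Corput estimate by a compactness argument. The Riesz--Thorin theorem then gives the result.
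\end{abstract}

\section{Introduction and theorem statements}

The subject of this paper is the following operator on $\R^{n+1}$, studied by Greenblatt in [G1] and [G2]. We write $x=(x',x_{n+1})$ with $x'\in\R^n$.
\begin{equation}\label{T}
Tf(x)=\int_{\R^n} f(x'-t,\,x_{n+1}-S(t))\,K(t)\,dt.
\end{equation}
The function $S$ is real analytic on a bounded neighborhood $U$ of the origin, its Taylor series $\sum_v c_vt^v$ is not zero, and
\begin{equation}\label{norm}
S(0)=0,\qquad \nabla S(0)=0.
\end{equation}
The variables $t_1,\dots,t_n$ are grouped into blocks ${\bf t}_1,\dots,{\bf t}_m$ with ${\bf t}_j\in\R^{l_j}$. Given exponents $0\le\alpha_j<l_j$, let $W(t)=\prod_{j=1}^m|{\bf t}_j|^{-\alpha_j}$. The density $K$ is supported in $U$, is $C^1$ away from the coordinate hyperplanes, and there satisfies
\begin{equation}\label{K}
|K(t)|\le CW(t),\qquad |t_i\,\partial_iK(t)|\le CW(t)\quad(1\le i\le n).
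\end{equation}
We put $Q_r=\{t:0<|t_i|<r\text{ for all }i\}$, $J^s=(I-\Delta)^{s/2}$, and $\|f\|_{L^q_s}=\|J^sf\|_q$.

\begin{definition}
The Newton polyhedron $N$ of $S$ is the convex hull of the sets $v+[0,\infty)^n$ with $c_v\ne0$. The Newton distance $d$ is the least number with $(d,\dots,d)\in N$. We set $S^*(t)=\sum|t^v|$, the sum being over the finitely many vertices $v$ of $N$.
\end{definition}

\begin{definition}
For a compact face $F$ of $N$, possibly a vertex, let $S_F(t)=\sum_{v\in F}c_vt^v$. Let $o(S)$ be the highest order to which one of these polynomials vanishes at a point of $(\R-\{0\})^n$, with $o(S)=0$ if none of them vanishes there.
\end{definition}

\begin{definition}
Let $a_0$ be the supremum of the $\sigma$ for which $\int_{Q_1}(S^*)^{-\sigma}W\,dt<\infty$.
\end{definition}

We have $a_0>0$ by H\"older's inequality, since $S^*$ dominates a monomial and $W\in L^{1+\epsilon}(Q_1)$ for small $\epsilon$. In [G1], $a_0$ is defined by the property that for small $r$, the integral of $W$ over $\{t\in(0,r)^n:S^*(t)<\epsilon\}$ is comparable to $\epsilon^{a_0}$ times a power of $|\ln\epsilon|$. This is the same number, by the distribution function formula, because $S^*$ and $W$ are even in each variable and change by bounded factors under a fixed dilation.

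The theorems involve the three indices
\[
h=\max(o(S),2),\qquad g=\min(a_0,\,l_1-\alpha_1,\dots,l_m-\alpha_m),\qquad k=1+\sum_{j=1}^m\alpha_j,
\]
and the function
\[
\Gamma(x,y)=\min\Big(g(1-x+y),\ \frac{2y}{h},\ \frac{2(1-x)}{h}\Big)-k(x-y),\qquad 0\le y\le x\le1.
\]

\begin{theorem}[Greenblatt]\label{main}
There is a neighborhood $V$ of the origin with the following property. If $K$ satisfies \eqref{K} and is supported in $V$, then $T$ is bounded from $L^p(\R^{n+1})$ to $L^q_s(\R^{n+1})$ whenever $1<p\le q<\infty$ and $s<\Gamma(\frac1p,\frac1q)$.
\end{theorem}

In [G1] this range is described by triangles. To compare the two descriptions, note that for $0\le z,\theta\le1$,
\begin{equation}\label{cone}
\Gamma\big((1-\theta)z+\theta,\ (1-\theta)z\big)=(1-\theta)\Gamma(z,z)-k\theta .
\end{equation}
So the graph of $\Gamma$ is obtained by joining the point $(1,0,-k)$ to a broken line above the diagonal. If $g<\frac1h$, the broken line has successive vertices
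\[
(0,0,0),\quad \big(\tfrac{hg}2,\tfrac{hg}2,g\big),\quad \big(1-\tfrac{hg}2,1-\tfrac{hg}2,g\big),\quad (1,1,0),
\]
and the graph is the union of the triangles $Z_1,Z,Z_2$ of [G1]. If $g\ge\frac1h$, the vertices are $(0,0,0)$, $(\frac12,\frac12,\frac1h)$, $(1,1,0)$, and the graph is the union of the triangles $Z_3,Z_4$ of [G1]. Thus Theorem \ref{main} contains both cases of Theorems 1.3 and 1.4 of [G1]. For $p=q$ it is the boundedness theorem of [G2].

The second theorem is Theorem 1.5 of [G1]. It is stated there for $g\le\frac1h$, but we will only need $g<1$.

\begin{theorem}[Greenblatt]\label{sharp}
Assume that every $\alpha_j$ is zero, that $g<1$, and that $K>C_1>0$ near the origin. If $1<p,q<\infty$ and $T$ is bounded from $L^p(\R^{n+1})$ to $L^q_s(\R^{n+1})$, then
\[
s\le g-(g+1)\Big(\frac1p-\frac1q\Big).
\]
\end{theorem}

\section{Some background}

The use of Newton polyhedra for oscillatory integrals goes back to Varchenko [V]. For curves in the plane, Seeger [S] proved smoothing estimates that are sharp up to endpoints. We refer to [G1] for other work on hypersurfaces.

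The original proof of Theorem \ref{main} is spread over three papers. Lemma 3.7 of [G3] cuts each dyadic rectangle into pieces on which a directional derivative of $S$ is large. In [G2] this lemma and sublevel set asymptotics are applied to an analytic family of damped operators. A further subdivision, a case analysis in the frequency variable, and analytic interpolation then give the case $p=q$. Finally [G1] estimates a Bessel potential of the surface measure and interpolates twice more.

The proof below replaces this whole chain. We average over all coordinate dilations of one small ball, so a derivative bound is needed at only one point, and nothing has to be subdivided. That bound comes from passing to a limit, and it handles all frequency directions together. The index $g$ enters through the convergence of a single integral, so no sublevel set asymptotics or analytic families are needed. The Bessel potential estimate is replaced by the change of variables \eqref{off}.

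Several of the ideas have earlier sources. Lemma \ref{lower} is a pointwise form of the lemma of [G3] just mentioned. Related gradient inequalities for nondegenerate functions are due to Yoshinaga [Y] and Gilula [Gi], the latter by an elementary quantitative argument. Our proof adapts the familiar description of the closure of a torus orbit by the faces of a polyhedron; see [F]. The function $\delta$ in Section 4 is the damping factor of [G2]. Interpolating on each piece before summing is a standard device, used for surfaces in $\R^3$ in [G4], and interpolating on each frequency annulus is as in Tomas [T]. The Knapp boxes of Section 5 are those of [G1]. Our treatment of them covers all real $s$ at once, without interpolation or a multiplier theorem.

Apart from elementary facts about polyhedra and the Fourier transform, we use only the Riesz--Thorin theorem and the following textbook estimate ([St], Chapter VIII, Section 2.2, Proposition 5).

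\medskip
\noindent{\bf Van der Corput lemma.} {\it Let $\phi$ be smooth and real valued on a closed ball of radius $1$ in $\R^n$, and let $A$ be a $C^1$ function supported in the interior of the ball. Suppose $|\partial^\beta\phi|\ge1$ on a neighborhood of the support of $A$, where $|\beta|\ge1$. Then for $\lambda>0$,
\[
\Big|\int e^{i\lambda\phi(u)}A(u)\,du\Big|\le C\lambda^{-1/|\beta|}\|A\|_{C^1},
\]
where $C$ depends only on $n$, $\beta$, and an upper bound for the $C^{|\beta|+1}$ norm of $\phi$.}

\medskip
\noindent In [St] the amplitude is smooth; the $C^1$ case follows by mollification.

\section{Examples}

\noindent{\bf Example 1.} Let $n=1$, let $S$ vanish to order $l\ge2$, and let $W(t)=|t|^{-\alpha}$. Then $h=2$, $g=\frac{1-\alpha}{l}$, and $k=1+\alpha$. As $\tau\to0^+$, the rescaled function $S(\tau u)/S^*(\tau)$ tends to $c_lu^l$, whose second derivative at $u=1$ is not zero. Lemma \ref{lower} is the general form of this observation.

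\medskip
\noindent{\bf Example 2.} Let $S(t)=t_1^2t_2^2(t_2-t_1^2)^3$ and $W=1$. Here $h=3$, $g=\frac14$, and $k=1$. Theorem \ref{main} gives $L^p$ to $L^q$ boundedness inside the trapezoid with vertices $(0,0)$, $(\frac12,\frac3{10})$, $(\frac7{10},\frac12)$, $(1,1)$. If $\gamma=\tau_2/\tau_1^2>0$, then
\[
\frac{S(\tau_1u_1,\tau_2u_2)}{S^*(\tau)}=\frac{u_1^2u_2^2(\gamma u_2-u_1^2)^3}{1+\gamma^3}.
\]
Each of these functions is a rescaling of $S_F$, where $F$ is the compact edge of $N$. The limits as $\gamma\to0$ and $\gamma\to\infty$ correspond to the two vertices. When $\gamma=1$, the first nonvanishing derivative at $(1,1)$ has order $3=h$.

\section{The proof of Theorem \ref{main}}

We write $\tau u=(\tau_1u_1,\dots,\tau_nu_n)$ and $\one=(1,\dots,1)$. Constants are independent of $\tau$ and of the frequency variables.

\medskip
\noindent{\bf Rescaling the surface.}

For $t\in Q_1$, the linear function $v\mapsto\sum v_i\ln|t_i|$ decreases in each variable, so its maximum on $N$ is attained at a vertex. Hence
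\begin{equation}\label{mono}
|t_1|^{v_1}\cdots|t_n|^{v_n}\le S^*(t)\qquad(v\in N,\ t\in Q_1).
\end{equation}
Fix $0<r_0<1$ such that the Taylor series of $S$ converges absolutely to $S$ on $[-3r_0,3r_0]^n$. For $\tau\in Q_{r_0}$ define
\[
S_\tau(u)=\frac{S(\tau u)}{S^*(\tau)}=\sum_v c_v\frac{\tau^v}{S^*(\tau)}\,u^v .
\]
By \eqref{mono}, $|\tau^v|\le r_0^{|v|}S^*(\tau/r_0)\le Cr_0^{|v|}S^*(\tau)$ whenever $c_v\neq0$. So these series have the common majorant $C\sum|c_v|r_0^{|v|}u^v$, which converges at $(3,\dots,3)$. It follows that each derivative of $S_\tau$ is bounded on $[0,2]^n$ uniformly in $\tau$, and that limits in $\tau$ of $\partial^\beta S_\tau(\one)$ may be taken term by term.

\begin{lemma}\label{lower}
There are $0<r<r_0$ and $c>0$ such that $\displaystyle\max_{2\le|\beta|\le h}|\partial^\beta S_\tau(\one)|\ge c$ for all $\tau\in Q_r$.
\end{lemma}

\begin{proof}
Otherwise all these derivatives tend to zero along some sequence of points $\tau\to0$ in $Q_{r_0}$. We restrict $\tau$ to this sequence and consider the affine functions
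\[
L_\tau(v)=\ln S^*(\tau)-\sum_{i=1}^n v_i\ln|\tau_i|,
\]
which are nonnegative on $N$ by \eqref{mono}. After passing to a subsequence, each $\tau_i$ has constant sign and $L_\tau(v)$ converges in $[0,\infty]$ at every lattice point $v$ of $N$. Let
\[
F=\{v\in N: L_\tau(v)\text{ remains bounded}\}.
\]

We claim that $F$ is a compact face. It contains a vertex, since the sum of $e^{-L_\tau(v)}$ over the vertices is $1$. Because the $L_\tau$ are affine and nonnegative, an interior point of a segment in $N$ belongs to $F$ if and only if both endpoints do. So $F$ is a face of the polyhedron $N$, and is therefore the set where some linear function $w\cdot v$ attains its minimum on $N$. If $v\in F$ and $e_i$ is a coordinate vector, then $v+e_i$ is in $N$ but not in $F$, since $-\ln|\tau_i|\to\infty$. Thus every $w_i$ is positive and $F$ is compact. As $0\notin N$, we may normalize $w$ so that $w\cdot v=1$ on $F$.

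On the finite set $F\cap\mathbb Z^n$, the limit of the $L_\tau$ is the restriction of an affine function, since such restrictions form a finite dimensional vector space. Exponentiating and restoring the signs, we find $b>0$ and $\zeta\in(\R-\{0\})^n$ such that $\tau^v/S^*(\tau)\to b\zeta^v$ for $v\in F\cap\mathbb Z^n$. At the other lattice points of $N$ this ratio tends to zero. Hence $\partial^\beta S_\tau(\one)\to b\zeta^\beta\partial^\beta S_F(\zeta)$, and so
\begin{equation}\label{vanish}
\partial^\beta S_F(\zeta)=0\qquad(2\le|\beta|\le h).
\end{equation}

Now differentiate Euler's identity $S_F=\sum_i w_it_i\partial_iS_F$ in $t_j$. Since $h\ge2$, \eqref{vanish} gives $(1-w_j)\partial_jS_F(\zeta)=0$. If $w_j=1$, the only monomial $t^v$ with $w\cdot v=1$ that involves $t_j$ is $t_j$ itself. It is excluded by \eqref{norm}, so in that case $\partial_jS_F$ is identically zero. Therefore $\nabla S_F(\zeta)=0$, and Euler's identity gives $S_F(\zeta)=0$. So $S_F$ vanishes at $\zeta$ to order greater than $h\ge o(S)$, a contradiction.
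\end{proof}

For $\tau\in Q_r$ let $\delta(\tau)=\min(|\tau_1|,\dots,|\tau_n|,S^*(\tau))$, so that $0<\delta(\tau)<1$.

\begin{lemma}\label{decay}
There is an open ball $B$ centered at $\one$, of radius at most $\frac12$, such that for all $\tau\in Q_r$, $\xi\in\R^{n+1}$, and $A\in C^1_c(B)$,
\[
\Big|\int e^{-i\xi\cdot(\tau u,\,S(\tau u))}A(u)\,du\Big|\le C\|A\|_{C^1}\,(1+\delta(\tau)|\xi|)^{-1/h}.
\]
\end{lemma}

\begin{proof}
We may assume $\xi\ne0$. Let $\eta=(\tau_1\xi_1,\dots,\tau_n\xi_n,S^*(\tau)\xi_{n+1})$, so that $|\eta|\ge\delta(\tau)|\xi|$. The phase is
\[
\Phi(u)=\eta_1u_1+\dots+\eta_nu_n+\eta_{n+1}S_\tau(u),
\]
and its $C^{h+1}$ norm on $[0,2]^n$ is at most $C|\eta|$. By Lemma \ref{lower} and the bound on $\nabla S_\tau$,
\[
|\eta_{n+1}|\le C\max_{2\le|\beta|\le h}|\partial^\beta\Phi(\one)|,\qquad |\eta_i|\le|\partial_i\Phi(\one)|+C|\eta_{n+1}|\quad(i\le n).
\]
So for a fixed $c'>0$, some $\beta$ with $1\le|\beta|\le h$ has $|\partial^\beta\Phi(\one)|\ge2c'|\eta|$. By the $C^{h+1}$ bound, $|\partial^\beta\Phi|\ge c'|\eta|$ on a ball $B$ about $\one$ whose radius depends only on $S$. Apply the Van der Corput lemma with $\lambda=c'|\eta|$ and $\phi=-\Phi/\lambda$. Together with the trivial estimate, it bounds the integral by $C\|A\|_{C^1}\min(1,|\eta|^{-1/|\beta|})$, which suffices.
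\end{proof}

\noindent{\bf Writing $T$ as an average.}

Let $V=(-\frac r2,\frac r2)^n$, and suppose $K$ is supported in $V$. Choose $\chi\in C_c^\infty(B)$ with $\int\chi(u)(u_1\cdots u_n)^{-1}du=1$. For $\tau\in Q_r$ and Schwartz $f$, set
\[
A_\tau(u)=\frac{\chi(u)K(\tau u)}{W(\tau)},\qquad T_\tau f(x)=\int f\big(x-(\tau u,S(\tau u))\big)A_\tau(u)\,du .
\]
For $u\in B$ the image of $Q_r$ under $\tau\mapsto\tau u$ contains almost all of $V$. So integrating first in $\tau$, with the substitution $t=\tau u$, shows that
\begin{equation}\label{avg}
Tf=\int_{Q_r}T_\tau f\;W(\tau)\,d\tau .
\end{equation}
By \eqref{K}, $\|A_\tau\|_{C^1}\le C$. Thus the $T_\tau$ are uniformly bounded on every $L^p$, $1\le p\le\infty$, and Lemma \ref{decay} bounds their Fourier multipliers by $C(1+\delta(\tau)|\xi|)^{-1/h}$. We also have
\begin{equation}\label{int}
\int_{Q_r}\delta(\tau)^{-\sigma}W(\tau)\,d\tau<\infty\qquad(0\le\sigma<\min(g,1)).
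\end{equation}
Indeed, $\delta^{-\sigma}\le(S^*)^{-\sigma}+\sum_i|\tau_i|^{-\sigma}$. The first term is integrable against $W$ because $\sigma<a_0$. If $\tau_i$ belongs to the $j$th block, use polar coordinates in that block. The angular integral converges because $\sigma<1$, and the radial integral converges because $\sigma<l_j-\alpha_j$.

\medskip
\noindent{\bf The main argument.}

Fix $p,q,s$ as in the theorem. Let $\theta=\frac1p-\frac1q\in[0,1)$, and define $1<p_0<\infty$ by $\frac1q=\frac{1-\theta}{p_0}$, so that $\frac1p=\frac{1-\theta}{p_0}+\theta$. Put $\kappa=\frac2h\min(\frac1{p_0},1-\frac1{p_0})\le\frac12$. Since $\Gamma(\frac1{p_0},\frac1{p_0})=\min(g,\kappa)$, by \eqref{cone} we can choose $\sigma$ with
\begin{equation}\label{sigma}
0<\sigma<\min(g,\kappa),\qquad s<(1-\theta)\sigma-k\theta .
\end{equation}

Take $\varphi\in C_c^\infty(\R^{n+1})$ equal to $1$ on the unit ball. Let $\varphi_1=\varphi$, and let $\varphi_\lambda(\xi)=\varphi(\xi/\lambda)-\varphi(2\xi/\lambda)$ for $\lambda=2,4,8,\dots$. Define $G_\lambda$ by $\widehat{G_\lambda}(\xi)=\lambda^{-s}(1+|\xi|^2)^{s/2}\varphi_\lambda(\xi)$. For Schwartz $f$ we then have
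\begin{equation}\label{LP}
J^sTf=\sum_{\lambda=1,2,4,\dots}\lambda^s\,G_\lambda*Tf .
\end{equation}
The functions $\widehat{G_\lambda}(\lambda\xi)$ are supported in a fixed ball and have uniformly bounded derivatives of each order. Hence
\begin{equation}\label{G}
|G_\lambda(x)|\le C\lambda^{n+1}(1+\lambda|x|)^{-n-m-1},
\end{equation}
and in particular $\|G_\lambda\|_1\le C$. We estimate $G_\lambda*Tf$ in two ways.

First, the operator $f\mapsto G_\lambda*T_\tau f$ has norm at most $C$ on every Lebesgue space, including $L^1$ and $L^\infty$. Since $1+|\xi|\ge\lambda/2$ on the support of $\varphi_\lambda$, its norm on $L^2$ is at most $C(\lambda\delta(\tau))^{-1/h}$. By Riesz--Thorin, its norm on $L^{p_0}$ is at most
\[
C\min\big(1,(\lambda\delta(\tau))^{-\kappa}\big)\le C(\lambda\delta(\tau))^{-\sigma}.
\]
Minkowski's inequality, \eqref{avg}, and \eqref{int} now give
\begin{equation}\label{diag}
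\|G_\lambda*Tf\|_{p_0}\le C\lambda^{-\sigma}\|f\|_{p_0}.
\end{equation}

Second, $f\mapsto G_\lambda*Tf$ is convolution with $\int G_\lambda(x-(t,S(t)))K(t)\,dt$. Group $x'$ into blocks ${\bf x}_j$ in the same way as $t$. By \eqref{G}, \eqref{K}, and the substitutions $y=\lambda{\bf t}_j$, this kernel is bounded by
\begin{equation}\label{off}
C\lambda\prod_{j=1}^m\lambda^{\alpha_j}\int_{\R^{l_j}}(1+|\lambda{\bf x}_j-y|)^{-l_j-1}\,|y|^{-\alpha_j}\,dy\le C\lambda^k .
\end{equation}
For the last step, drop the first factor of the integrand when $|y|\le1$ and the second when $|y|>1$. Thus $\|G_\lambda*Tf\|_\infty\le C\lambda^k\|f\|_1$.

Applying Riesz--Thorin to this bound and \eqref{diag}, we get
\[
\|G_\lambda*Tf\|_q\le C\lambda^{k\theta-(1-\theta)\sigma}\|f\|_p .
\]
By \eqref{sigma}, the $L^q$ norms of the terms of \eqref{LP} sum to at most $C\|f\|_p$. This proves Theorem \ref{main}. \qed

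\medskip
\noindent{\bf Remark.} The estimate \eqref{off} does not require $K$ to be supported in $V$. Neither does \eqref{diag} with $\sigma=0$, which is Young's inequality. So for any $K$ supported in $U$ and satisfying \eqref{K}, $T$ is bounded from $L^p$ to $L^q_s$ when $1<p\le q<\infty$ and $s<-k(\frac1p-\frac1q)$. This contains Theorem 1.2 of [G1], which is the range $s<-k$.

\section{The proof of Theorem \ref{sharp}}

\noindent{\bf The choice of boxes.}

The point $(d,\dots,d)$ lies on the boundary of $N$, and $N+[0,\infty)^n=N$. A supporting hyperplane at this point therefore gives $w\in[0,\infty)^n$ with
\[
w_1+\dots+w_n=\frac1d,\qquad w\cdot v\ge1\quad(v\in N).
\]
Since $W=1$ and $g<1$, we have $g=a_0$. By \eqref{mono}, $S^*(t)\ge|t_1\cdots t_n|^d$ on $Q_1$, so $\frac1d\le a_0=g$. In particular each $w_i<1$. For $0<\epsilon<1$ let
\[
\tau=(\epsilon^{w_1},\dots,\epsilon^{w_n}),\qquad Dx=(\tau x',\epsilon x_{n+1}),
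\]
so that $\det D=\epsilon^{1+1/d}$. Fix $\rho>0$ so small that on $[-2\rho,2\rho]^n$ we have $K>C_1$ and $S$ is the sum of its Taylor series, and so that $\sum|c_v|(2\rho)^{|v|}\le1$. Since $\tau^v\le\epsilon$ for $v\in N$,
\begin{equation}\label{box}
|S(\tau u)|\le\epsilon,\qquad K(\tau u)>C_1\qquad(u\in[-2\rho,2\rho]^n).
\end{equation}

\noindent{\bf The main argument.}

Let $f(x)=\psi(x')\phi(x_{n+1})$ and $f_\epsilon=f\circ D^{-1}$. Here $\psi\ge0$ is smooth, is supported in $[-\rho,\rho]^n$, and has integral $1$. The function $\widehat\phi$ is a nonzero, even, nonnegative bump function supported in $\frac14\le|\xi|\le\frac12$. Then $\phi$ is positive on $[-2,2]$, because $\cos(y\xi)\ge\cos1$ for such $\xi$ and $|y|\le 2$. We normalize it so that $\phi\ge1$ there.

For $x\in[-\rho,\rho]^n\times[-1,1]$, the substitution $t=\tau u$ and \eqref{box} give
\[
Tf_\epsilon(Dx)=\epsilon^{1/d}\int\psi(x'-u)\,\phi\big(x_{n+1}-\epsilon^{-1}S(\tau u)\big)K(\tau u)\,du\ge C_1\epsilon^{1/d}.
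\]
Consequently
\begin{equation}\label{low}
\|Tf_\epsilon\|_q\ge c\,\epsilon^{\frac1d+(1+\frac1d)\frac1q}.
\end{equation}

On the other hand, $J^{-s}f_\epsilon=\epsilon^sF_\epsilon\circ D^{-1}$, where
\[
\widehat{F_\epsilon}(\eta)=\Big(\epsilon^2+\sum_{i=1}^n\epsilon^{2-2w_i}\eta_i^2+\eta_{n+1}^2\Big)^{-s/2}\widehat f(\eta).
\]
The polynomial in parentheses has coefficients in $[0,1]$ and is at least $\frac1{16}$ on the support of $\widehat f$. So the $F_\epsilon$ form a bounded set of Schwartz functions, whatever the sign of $s$. Since $T$ commutes with $J^s$, its boundedness from $L^p$ to $L^q_s$ implies
\begin{equation}\label{up}
\|Tf_\epsilon\|_q=\|TJ^{-s}f_\epsilon\|_{L^q_s}\le C\|J^{-s}f_\epsilon\|_p\le C\epsilon^{s+(1+\frac1d)\frac1p}.
\end{equation}
Let $\theta=\frac1p-\frac1q$, which may be negative but is less than $1$. Comparing \eqref{low} and \eqref{up} as $\epsilon\to0$, and using $\frac1d\le g$, we obtain
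\[
s\le\frac{1-\theta}{d}-\theta\le g-(g+1)\theta .
\]
This proves Theorem \ref{sharp}. \qed

\section{References}

\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[F] W. Fulton, {\it Introduction to toric varieties}, Annals of Mathematics Studies {\bf 131}, Princeton University Press, 1993.

[Gi] M. Gilula, {\it Some oscillatory integral estimates via real analysis}, Math. Z. {\bf 289} (2018); arXiv:1611.00107.

[G1] M. Greenblatt, {\it Smoothing theorems for Radon transforms over hypersurfaces and related operators}, Forum Math. {\bf 32} (2020); arXiv:1910.04547. Theorem numbers refer to the arXiv version.

[G2] M. Greenblatt, {\it $L^p$ Sobolev regularity of averaging operators over hypersurfaces and the Newton polyhedron}, J. Funct. Anal. {\bf 276} (2019), no. 5, 1510--1527.

[G3] M. Greenblatt, {\it Maximal averages over hypersurfaces and the Newton polyhedron}, J. Funct. Anal. {\bf 262} (2012); arXiv:1002.0109.

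[G4] M. Greenblatt, {\it Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$}, arXiv:2606.30446.

[S] A. Seeger, {\it Radon transforms and finite type conditions}, J. Amer. Math. Soc. {\bf 11} (1998), no. 4, 869--897.

[St] E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton Mathematical Series {\bf 43}, Princeton University Press, 1993.

[T] P. A. Tomas, {\it A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. {\bf 81} (1975), 477--478.

[V] A. N. Varchenko, {\it Newton polyhedra and estimation of oscillating integrals}, Functional Anal. Appl. {\bf 10} (1976), no. 3, 175--196.

[Y] E. Yoshinaga, {\it Topologically principal part of analytic functions}, Trans. Amer. Math. Soc. {\bf 314} (1989), 803--814.

\end{document}
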